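\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{holo}}

\numberwithin{equation}{section}

\begin{document}
\title[Holomorphic functions and gradient flows]{Holomorphic functions and gradient flows on K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Munteanu and Wang that holomorphic
functions of a given exponential or polynomial growth form a finite
dimensional space on a complete K\"{a}hler manifold carrying a suitable proper
function with real holomorphic gradient. The proof rests on the maximum
modulus principle in one variable and Montel's theorem. It requires no
assumption on volume growth.
\end{abstract}

\maketitle

\section{Introduction}

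By Liouville's theorem, an entire function on $\mathbb{C}^n$ that grows no
faster than $|z|^d$ is a polynomial of degree at most $d$, so such functions
form a finite dimensional space. Finite dimensionality persists on complete
K\"{a}hler manifolds of nonnegative Ricci curvature, by the work of Colding and
Minicozzi \cite{CM} and P. Li \cite{L} on harmonic functions. Sharp bounds under
stronger curvature conditions go back to Ni \cite{N}, and Liu \cite{Liu} later
derived them from a three circle theorem.

Munteanu and Wang \cite{MW} discovered that curvature conditions can be traded
for the existence of a real function $f$ with $f_{\alpha\beta}=0$ in unitary
frames, that is, with $\nabla f$ real holomorphic. The main examples are the
potentials of gradient K\"{a}hler Ricci solitons,
\begin{equation*}
\mathrm{Ric}+\mathrm{Hess}(f)=\lambda\,g,
\end{equation*}
where the signs $\lambda>0$, $\lambda=0$ and $\lambda<0$ correspond to
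shrinking, steady and expanding solitons. The aim of this note is to give an
elementary proof of their main theorem.

Throughout, $M$ is connected and has complex dimension $n$, and $r$ is the
distance to a fixed point. We keep the notation of \cite{MW}: a holomorphic
function $u$ on $M$ belongs to $E(d)$ if $|u|\le c\,e^{d\,r}$, and to $P(d)$ if
$|u|\le c\,(1+r)^d$, for some constant $c$ depending on $u$.

\begin{theorem}
\label{holo}Let $f$ be a smooth proper function with $f_{\alpha\beta}=0$ on a
complete K\"{a}hler manifold $M$, and let $b,d>0$.

(a) If $|\nabla f|\le b$, then $\dim E(d)<\infty$.

(b) If $|\nabla f|\le b\,(1+r)$, then $\dim P(d)<\infty$.
\end{theorem}

This is \cite[Theorem 1]{MW} with one hypothesis removed from each part. There
$M$ is also required to have exponential volume growth in (a) and polynomial
volume growth in (b).

The original proof studies all the iterated derivatives of $u$ along
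$\nabla f$. Their $L^2$ norms on level sets are compared through Green's
identity, and their growth is controlled by an iterated reverse Poincar\'{e}
inequality, which is where volume enters. The resulting doubling inequality
near a regular level is then combined with Moser iteration and a lemma of
P. Li. We retain the idea of a doubling inequality near a regular level, but
obtain it in the supremum norm from a single use of the maximum principle. The
flows of $\nabla f$ and $J\nabla f$ turn $u$ into an entire function of one
variable, of exponential type, and the imaginary axis stays inside a compact
level set of $f$. Montel's theorem then finishes the proof.

The tools are classical. Lemma \ref{l2} below is a form of the
Phragm\'{e}n--Lindel\"{o}f inequality for functions of exponential type bounded
on a line \cite[Chapter 6]{Bo}, and the use of Montel's theorem is the familiar
one from finiteness theorems on compact complex manifolds. The flows of
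$\nabla f$ and $J\nabla f$ are standard in the study of solitons; see Bryant
\cite{B} and Conlon, Deruelle and Sun \cite{CDS}. The closest later work known
to us concerns shrinking solitons. He and Ou \cite{HO1} reproved
$\dim P(d)<\infty$ in that case by estimating the growth of $u$ along the flow
of $\nabla f$, as we do, and then expanding in eigenfunctions of the weighted
Laplacian. J. Li \cite{Li} combined growth along the flow with the algebraic
structure found by Sun and Zhang \cite{SZ} to study finite generation. Jian and
Zhang \cite{JZ} proved a three circle theorem for the level sets of $f$ under a
condition on the Ricci curvature.

Replacing Montel's theorem by the Schwarz lemma, as in the Poincar\'{e}--Siegel
argument \cite{S}, makes the result quantitative.

\begin{theorem}
\label{count}In either case of Theorem \ref{holo}, the dimension is at most
\begin{equation*}
N\binom{n+\lfloor bd\rfloor}{n},
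\end{equation*}
where $N$ depends only on $M$ and $f$.
\end{theorem}

The order $d^n$ is attained in (b) by $\mathbb{C}^n$ with $f=|z|^2$, and in (a)
by a product of $n$ cigar solitons. For solitons in general we obtain the
following.

\begin{corollary}
\label{sol}Let $(M,g,f)$ be a complete gradient K\"{a}hler Ricci soliton. If it
is steady or expanding, suppose that $f$ is proper. Then there is a constant
$C$ such that, for all $d>0$, we have $\dim E(d)\le C(1+d)^n$ in the steady
case and $\dim P(d)\le C(1+d)^n$ in the other two cases.
\end{corollary}

For expanding solitons, \cite{MW} assumed polynomial volume growth. For
shrinking solitons, He and Ou \cite{HO2} obtained the exponent $2n+1$ under
bounded curvature, and the algebraic description in \cite{SZ, Li} offers
another approach to such bounds. Our constant depends on the soliton, so the
corollary does not replace the separate universal bound $C(n,d)$ for shrinking
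solitons in \cite[Theorem 4]{MW}.

Unlike the volume conditions, the bounds on $\nabla f$ are essential. Give the
plane the metric $dr^2+\varphi(r)^2d\theta^2$, with $\varphi>0$ for $r>0$ and
$\varphi(r)=r$ near the origin, and put $f=\int_0^r\varphi$. Then
$\mathrm{Hess}(f)=\varphi'g$, $|\nabla f|=\varphi$, and
$z=\exp\left(\int_1^r\varphi^{-1}+i\theta\right)$ is holomorphic. Let
$0<\varepsilon<1$. If $\varphi=r^{\varepsilon}$ for large $r$, all powers of
$z$ lie in every $E(d)$. If $\varphi=r^{1+\varepsilon}$ for large $r$, they are
all bounded.

\section{Proof of Theorem \protect\ref{holo}}

If $M$ is compact, its holomorphic functions are constant, so assume it is not.
Then $f$ is nonconstant, and by Sard's theorem it has a nonempty regular level
set $\Sigma$, which is compact. This is the only use of properness. Write
\begin{equation*}
X:=\nabla f\quad\text{and}\quad \|u\|:=\max_{\Sigma}|u|.
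\end{equation*}

To treat both cases together, set $H:=E(d)$ and $\rho:=r$ in case (a), and
$H:=P(d)$ and $\rho:=\log(1+r)$ in case (b). Then each $u\in H$ satisfies
$|u|\le c\,e^{d\rho}$. Along any integral curve of $X$ or $JX$ we have
$|r'|\le|\nabla f|$ almost everywhere, so $\rho$ is $b$-Lipschitz in time.
Since $M$ is complete, the flows $\phi_t$ of $X$ and $\psi_s$ of $JX$ therefore
exist for all time, and
\begin{equation}
|u(\phi_t x)|\le c\,e^{d\rho(x)}\,e^{bd|t|}\quad\text{for }x\in M,\
t\in\mathbb{R}.  \label{a1}
\end{equation}

\begin{lemma}
\label{l1}The flow $\psi_s$ preserves $\Sigma$. If $u$ is holomorphic on $M$
and $x\in M$, then $u(\phi_t\psi_s x)$ is an entire function of $z=t+is$.
\end{lemma}

\begin{proof}[Proof of Lemma \protect\ref{l1}]
The first claim holds because $(JX)f=\langle JX,X\rangle=0$. The condition
$f_{\alpha\beta}=0$ says that the Hessian of $f$ commutes with $J$, that is,
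$\nabla_{JY}X=J\nabla_YX$ for all $Y$. Hence
\begin{equation*}
[X,JX]=J\nabla_XX-\nabla_{JX}X=0,
\end{equation*}
and the two flows commute. The derivatives of $u(\phi_t\psi_s x)$ in $t$ and
$s$ are thus $Xu$ and $(JX)u=i\,Xu$, evaluated at $\phi_t\psi_s x$. This is the
Cauchy--Riemann equation in $z$.
\end{proof}

We now show that on $\Sigma$ the uncontrolled constant in (\ref{a1}) may be
replaced by $\|u\|$.

\begin{lemma}
\label{l2}For all $u\in H$, $x\in\Sigma$ and $t\in\mathbb{R}$,
\begin{equation*}
|u(\phi_t x)|\le e^{bd|t|}\,\|u\|.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \protect\ref{l2}]
Fix $\mu>bd$. By (\ref{a1}), the function
\begin{equation*}
F(t,x):=e^{-\mu|t|}\,|u(\phi_t x)|\quad\text{on }\mathbb{R}\times\Sigma
\end{equation*}
tends to zero uniformly as $|t|\to\infty$, so it attains its maximum at some
point $(t_0,x_0)$. If $t_0>0$, consider the entire function
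\begin{equation*}
h(z):=e^{-\mu z}\,u(\phi_t\psi_s x_0),\qquad z=t+is.
\end{equation*}
As $\psi_s x_0\in\Sigma$, on the half plane $t>0$ we have
\begin{equation*}
|h(z)|=F(t,\psi_s x_0)\le F(t_0,x_0)=|h(t_0)|.
\end{equation*}
By the maximum modulus principle $h$ is constant, whence
$F(t_0,x_0)=|h(0)|=|u(x_0)|$. If $t_0<0$, the same equality follows by using
$e^{\mu z}$ and the half plane $t<0$, and if $t_0=0$ it is trivial. Thus
$F\le\|u\|$. Letting $\mu$ decrease to $bd$ proves the lemma.
\end{proof}

We recall the statement to be proved.

\begin{restated}
Let $f$ be a smooth proper function with $f_{\alpha\beta}=0$ on a complete
K\"{a}hler manifold $M$, and let $b,d>0$.

(a) If $|\nabla f|\le b$, then $\dim E(d)<\infty$.

(b) If $|\nabla f|\le b\,(1+r)$, then $\dim P(d)<\infty$.
\end{restated}

\begin{proof}[Proof of Theorem \protect\ref{holo}]
Since $X$ is transverse to $\Sigma$, the map $(t,x)\mapsto\phi_t x$ is a local
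diffeomorphism from $\mathbb{R}\times\Sigma$ to $M$. So
$U:=\{\phi_t x:|t|<1,\ x\in\Sigma\}$ is an open neighborhood of $\Sigma$, and
Lemma \ref{l2} gives
\begin{equation}
\sup_U|u|\le e^{bd}\,\|u\|\quad\text{for all }u\in H.  \label{a2}
\end{equation}
By (\ref{a2}) and the identity theorem, $\|\cdot\|$ is a norm on $H$. By
(\ref{a2}) and Montel's theorem, every sequence in its unit ball has a
subsequence converging uniformly on the compact set $\Sigma\subset U$. The unit
ball of $H$ is therefore totally bounded, and $\dim H<\infty$ by Riesz's lemma.
\end{proof}

\section{Dimension estimates and solitons}

In this section we prove Theorem \ref{count} and Corollary \ref{sol}.

\begin{proof}[Proof of Theorem \protect\ref{count}]
We may again assume that $M$ is noncompact. Choose holomorphic charts
$B_1,\dots,B_N\subset U$, each identified with the unit ball of $\mathbb{C}^n$,
such that the concentric balls of radius $e^{-1}$ cover $\Sigma$. This choice
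does not involve $d$. Put $k:=\lfloor bd\rfloor$, and suppose that all
derivatives of $u\in H$ of order at most $k$ vanish at the $N$ centers. The
Schwarz lemma on the complex lines through each center, followed by (\ref{a2}),
gives
\begin{equation*}
\|u\|\le e^{-(k+1)}\sup_U|u|\le e^{bd-k-1}\,\|u\|.
\end{equation*}
As $k+1>bd$, this forces $u=0$. So an element of $H$ is determined by
$N\binom{n+k}{n}$ Taylor coefficients, which proves the theorem.
\end{proof}

As in \cite{MW}, a Liouville theorem follows by taking powers. If $Nbd<1$ and
$u\in H$, then $1,u,\dots,u^N$ lie in $E(Nd)$ or $P(Nd)$, respectively, a space
of dimension at most $N$. They are thus linearly dependent, and $u$ is
constant.

\begin{proof}[Proof of Corollary \protect\ref{sol}]
The Ricci tensor of a K\"{a}hler metric is of type $(1,1)$, so the soliton
equation gives $f_{\alpha\beta}=0$. We use three known facts about complete
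gradient Ricci solitons, with $S$ denoting the scalar curvature. The function
$S+|\nabla f|^2-2\lambda f$ is constant \cite{H}; $S$ is bounded from below
\cite{C, Z}; and $f$ is proper if $\lambda>0$ \cite{CZ}. The first two give
\begin{equation*}
|\nabla f|^2\le C+2|\lambda|\,|f|.
\end{equation*}
For $\lambda=0$ the gradient is therefore bounded. In general, the inequality
shows that $(1+f^2)^{1/4}$ has bounded gradient, so that
$|f|\le C'(1+r)^2$ and $|\nabla f|\le b\,(1+r)$ for some $C'$ and $b$. Now
apply Theorem \ref{count}.
\end{proof}

\end{document}
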